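\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{Remark}
\theoremstyle{definition}
\newtheorem{exam}{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Diagonal del Pezzo surfaces of degree two]
{On the Brauer group of diagonal del Pezzo surfaces of degree~2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without machine computation, of the theorem of
Kresch and Tschinkel on the Brauer groups of the surfaces
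$w^2=Ax^4+By^4+Cz^4$ over $\Q$.
It rests on a description of the Picard lattice by Gaussian integers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}
The Brauer-Manin obstruction on a del Pezzo surface over a number field
is governed by a finite group, the Brauer group modulo constant classes.
This group can be read off from the Galois action on the exceptional curves.
In degree $2$ there are $56$ such curves and a great many possible actions,
and the calculation is usually left to a computer.

This note concerns the surfaces $S\subset\PP(2,1,1,1)$ over $\Q$ with equation
\begin{equation}
\label{eqn:S}
w^2=Ax^4+By^4+Cz^4.
\end{equation}
We give a new proof of the following result of Kresch and Tschinkel
\cite[Theorems 1 and 2]{KT}.

\begin{theo}
\label{th:main}
For all nonzero integers $A$, $B$, $C$, the group $\Br(S)/\Br(\Q)$ is,
up to isomorphism, one of
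$$
(1),\quad \Z/2,\quad \Z/4,\quad (\Z/2)^2,\quad
(\Z/4)\oplus(\Z/2),\quad (\Z/2)^3.
$$
If $\Pic(S)\simeq\Z$, then it is not the trivial group.
\end{theo}

The proof in \cite{KT} sorts the possible Galois groups into $194$ classes
and finds the cohomology of each by machine.
We do not enumerate Galois groups.
The six groups above are exactly the abelian groups that are killed by $4$
and have order at most $8$, and we prove these two bounds directly.

We use two standard consequences of the Hochschild-Serre spectral sequence
(see \cite{CTS}).
Put $M=\Pic(S_{\overline\Q})$, and let $G$ be the group of a finite Galois
extension of $\Q$ over which a set of curves generating $M$ is defined.
Then $\Pic(S)$ is a subgroup of finite index in $M^G$ and, because
$\Br(S_{\overline\Q})$ and $H^3(\Q,\overline\Q{}^*)$ vanish,
\begin{equation}
\label{eqn:H1}
\Br(S)/\Br(\Q)\simeq H^1(G,M).
\end{equation}
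In Sections \ref{sect:geom} and \ref{sect:gal} we place $M$ in $\Q(i)^4$,
in such a way that $G$ acts on each coordinate by symmetries of a square.
There $M$ shares a sublattice of index $2$ with a lattice on which $G$ acts
by signed permutations.
The cohomology of the latter is found by counting orbits
(Section \ref{sect:coh}), and comparing the two lattices proves the theorem
(Section \ref{sect:comp}).
Section \ref{sect:ex}, which the proof does not need, shows that
all six groups occur.

The following earlier work is closest to ours.
\begin{itemize}
\item[(i)] \emph{Surfaces of degree $2$.}
The equations of the exceptional curves used below are taken from \cite{KT}.
The nonzero class at the end of our proof is the one studied in
\cite[Example 6]{KT} for general coefficients.
Corn \cite{corn} listed, by computer, the groups that occur for arbitrary
del Pezzo surfaces of degree $2$.
His list contains $(\Z/2)^6$ and $(\Z/4)^2$, so it does not imply
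Theorem \ref{th:main}.
For a recent application of the theorem, see \cite{shaw}.
\item[(ii)] \emph{Conic bundles.}
The Brauer group of a conic bundle is classically described by orbits of
components of degenerate fibres, subject to a norm condition
\cite[\S11.3]{CTS}.
Our map $\varphi$ is modelled on that condition.
Alessandr\`\i\ and He \cite{AH} use this description to treat by hand the
coefficients $(1,1,-m^2)$, for $m>1$ odd and squarefree.
\item[(iii)] \emph{Signed permutation lattices.}
Jahnel and Schindler \cite{JS} pass to such a sublattice, of index $2$,
to prove without a computer that the algebraic Brauer group, modulo constants,
of an open quartic del Pezzo surface is killed by $4$.
We use the same kind of comparison.
Apart from the signature of the form, our model of $M$ is the familiar
construction of $E_8$ from $D_8\subset\Z^8$, written with Gaussian integers
\cite{CS}.
\end{itemize}

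\section{Geometry}
\label{sect:geom}
Write $(A_1,A_2,A_3)=(A,B,C)$ and choose $a_j\in\C$ with $a_j^4=A_j$.
In the coordinates $(X_1,X_2,X_3)=(a_1x,a_2y,a_3z)$ the surface is
$w^2=X_1^4+X_2^4+X_3^4$.
The subscripts $1,2,3$ are read cyclically.

As for every del Pezzo surface of degree $2$, the lattice $M$ is unimodular of
rank~$8$, and above each bitangent of the branch quartic lie two curves with
self-intersection $-1$ and mutual intersection number $2$.
We need $25$ of these curves:
\begin{align*}
L_{j,\delta,s}&:\quad X_{j+2}=\delta X_{j+1},\quad w=sX_j^2
\qquad(j=1,2,3,\ \ \delta^4=-1,\ \ s=\pm1),\\
E&:\quad X_1+X_2+X_3=0,\quad w=\sqrt2\,(X_1X_2+X_2X_3+X_3X_1).
\end{align*}

Let $V=\Q(i)^4$, with elements $v=(v_0,v_1,v_2,v_3)$ and the $\Q$-bilinear form
$$
v\cdot v'=\tfrac12\re\bigl(v_0v'_0-v_1\bar v'_1-v_2\bar v'_2-v_3\bar v'_3\bigr).
$$
Call a Gaussian integer \emph{even} if $1+i$ divides it, and \emph{odd}
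otherwise. Put
$$
\Lambda=\Lambda_0\oplus\Lambda_1\oplus\Lambda_2\oplus\Lambda_3\subset V,
\qquad \Lambda_j=(1+i)\Z[i].
$$
We give each $\Lambda_j$ the basis $1+i$, $1-i$.
The form is hyperbolic on $\Lambda_0$ and has matrix $-I$ on the other
summands, so $\Lambda$ is unimodular.
The vectors whose eight coefficients in this basis have even sum
form a sublattice of index $2$,
$$
N=\{v\in\Lambda\mid v_0+v_1+v_2+v_3\in2\Z[i]\}.
$$
Let $\ell_{j,\delta,s}\in V$ be the vector with $1+s\delta^2$ in position $0$,
with $\sqrt2\,s\delta$ in position $j$, and with zeros elsewhere.
These are the $24$ vectors $e\pm e'$, where $e$ is a basis vector of
$\Lambda_0$ and $e'$ is one of the other six basis vectors.
Hence they generate $N$.

\begin{prop}
\label{prop:pic}
There is an isometry $M\otimes\Q\simeq V$ taking $[L_{j,\delta,s}]$ to
$\ell_{j,\delta,s}$ and $[E]$ to $(1,1,1,1)$.
Under this isometry
$$M=N\cup\bigl(N+(1,1,1,1)\bigr).$$
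Thus $M$ consists of the $v\in\Z[i]^4$ whose four coordinates are all even or
all odd, and have sum in $2\Z[i]$.
\end{prop}

\begin{proof}
From the definitions,
$$
\ell_{j,\delta,s}\cdot\ell_{j',\delta',s'}=
\begin{cases}
\frac12(1-3ss')&\text{if $j'=j$, $\delta'=\delta$},\\
\frac12(1+ss')&\text{if $j'=j$, $\delta'\ne\delta$},\\
\frac12(1+ss'\delta^2\delta'^2)&\text{if $j'=j+1$}.
\end{cases}
$$
The curves have the same intersection numbers.
In the first case these are the values $-1$ and $2$ recalled above.
If two bitangents cross at a point off the quartic, then curves above them
have intersection number $1$ when their values of $w$ agree at that point,
and $0$ otherwise.
In the second case the point is $(X_j,X_{j+1},X_{j+2})=(1,0,0)$, and the values
are $s$ and $s'$.
In the third it is $(\delta\delta',1,\delta)$, and the values are
$s\delta^2\delta'^2$ and $s'$.
The common Gram matrix has rank $8$, so we obtain an isometry
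$M\otimes\Q\simeq V$, under which $N\subset M$.
As $M$ and $\Lambda$ are both unimodular, $[M:N]=[\Lambda:N]=2$.

The lines below $E$ and $L_{j,\delta,s}$ cross at $(-1-\delta,1,\delta)$.
With $t=\delta+\bar\delta=\pm\sqrt2$, the two values of $w$ there are
$-\sqrt2\,\delta(1+t)$ and $st\,\delta(1+t)$. Therefore
$$
E\cdot L_{j,\delta,s}=\tfrac12\bigl(1-st/\sqrt2\,\bigr)
=(1,1,1,1)\cdot\ell_{j,\delta,s}.
$$
So $[E]=(1,1,1,1)$, and this vector is not in $N$.
\end{proof}

\section{Galois action}
\label{sect:gal}
By Proposition \ref{prop:pic}, we may take
$G=\Gal(\Q(i,\sqrt2,a_1,a_2,a_3)/\Q)$ in \eqref{eqn:H1}.
Let $\kappa,\eta,\eps\colon G\to\{\pm1\}$ be the characters by which $G$ acts on
$$i,\qquad \sqrt2,\qquad \sqrt{-ABC}=i(a_1a_2a_3)^2,$$
respectively. Both $\kappa$ and $\eta$ are nontrivial.

\begin{prop}
\label{prop:gal}
For each $g\in G$ there are $u_1,u_2,u_3\in\{\pm1,\pm i\}$ such that,
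for $v\in V$ and $j=1,2,3$,
$$
(gv)_0=\begin{cases}v_0&\text{if }\eps(g)=1,\\
\bar v_0&\text{if }\eps(g)=-1,\end{cases}
\qquad
(gv)_j=\begin{cases}u_jv_j&\text{if }\kappa(g)=1,\\
u_j\bar v_j&\text{if }\kappa(g)=-1.\end{cases}
$$
They satisfy
\begin{equation}
\label{eqn:prod}
u_1u_2u_3=\eps(g)\kappa(g)\eta(g).
\end{equation}
\end{prop}

\begin{proof}
Put $\omega_j=g(a_j)/a_j$.
Applying $g$ to the equations of $L_{j,\delta,s}$ gives those of
$L_{j,\delta',s'}$, where $\delta'=g(\delta)\omega_{j+1}/\omega_{j+2}$ and
$s'=s\omega_j^2$.
Since $(\omega_1\omega_2\omega_3)^2=\eps(g)\kappa(g)$, we find
$$
s'\delta'^2=\eps(g)\,s\delta^2,\qquad
\sqrt2\,s'\delta'=u_j\,g(\sqrt2\,s\delta),\qquad\text{where }\
u_j=\eta(g)\,\omega_j^2\omega_{j+1}/\omega_{j+2}.
$$
This proves the formulas on the vectors $\ell_{j,\delta,s}$, which span $V$.
Multiplying the $u_j$ gives \eqref{eqn:prod}.
\end{proof}

In particular, $G$ preserves $N$, $\Z[i]^4$ and each $\Lambda_j$.
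By \eqref{eqn:prod}, the number of $u_j$ equal to $\pm i$ is $0$ or $2$.
We call $g$ a \emph{quarter turn} if this number is $2$ and $\kappa(g)=1$.

\section{Group cohomology}
\label{sect:coh}
Let $P$ be a $G$-lattice and $P_\Q=P\otimes\Q$.
Since $H^1(G,P_\Q)=0$, there is an exact sequence
\begin{equation}
\label{eqn:partial}
P_\Q^G\longrightarrow(P_\Q/P)^G\stackrel{\partial}{\longrightarrow}
H^1(G,P)\longrightarrow0,
\end{equation}
where $\partial v$ is the class of the cocycle $g\mapsto gv-v$.

We say that $P$ is a \emph{signed permutation lattice} if it has a basis
$e_1,\dots,e_r$ such that $G$ permutes $\{\pm e_1,\dots,\pm e_r\}$.
An orbit $O$ in this set is \emph{symmetric} if $O=-O$, and we then put
$p_O=\frac12\sum_{e_k\in O}e_k$.
By Proposition \ref{prop:gal}, two examples are $\Lambda$, with its chosen
basis, and $\Z[i]^4$, with the basis $1$, $i$ in each coordinate.
The next lemma is well known.

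\begin{lemm}
\label{lem:signed}
If $P$ is a signed permutation lattice, then $H^1(G,P)$ is a vector space over
$\Z/2$, and the classes $\partial p_O$ of the symmetric orbits form a basis.
\end{lemm}

\begin{proof}
Splitting $P$ as a direct sum, we may assume that it is spanned by one orbit $O$.
If $O$ is not symmetric, then it is a basis permuted by $G$.
An invariant of $P_\Q/P$ has equal coefficients in this basis, so it lifts to
$P_\Q^G$, and $H^1(G,P)=0$.
If $O$ is symmetric, then the coefficients of an invariant are equal to each
other and to their negatives.
So $P_\Q^G=0$ and $(P_\Q/P)^G=\{0,p_O\}$.
\end{proof}

\section{Bounds for $\Br(S)/\Br(\Q)$}
\label{sect:comp}
The quotients $\Lambda/N$ and $M/N$ have order $2$.
Identifying them with $\{\pm1\}$, we obtain exact sequences
\begin{gather*}
0\to\Lambda^G/N^G\to\{\pm1\}\to H^1(G,N)\to H^1(G,\Lambda)
\stackrel{\varphi}{\longrightarrow}\Hom(G,\{\pm1\}),\\
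0\to M^G/N^G\to\{\pm1\}\to H^1(G,N)\to H^1(G,M)
\stackrel{\psi}{\longrightarrow}\Hom(G,\{\pm1\}).
\end{gather*}
Eliminating the order of $H^1(G,N)$ gives
\begin{equation}
\label{eqn:order}
|H^1(G,M)|=|\ker\varphi|\cdot|\im\psi|\cdot\frac{[M^G:N^G]}{[\Lambda^G:N^G]}.
\end{equation}
For a symmetric orbit $O$ in $\Lambda$, put $\chi_O=\varphi(\partial p_O)$.
The vector $p_O-gp_O$ is a sum of basis vectors, one for each entry $-1$ in the
matrix of $g$ on the span of $O$.
So $\chi_O(g)$ is the product of the nonzero entries of this matrix.

\begin{lemm}
\label{lem:phi}
We have $|\ker\varphi|\le8$.
If $G$ contains a quarter turn, then $|\ker\varphi|\le4$.
\end{lemm}

\begin{proof}
There is no symmetric orbit in $\Lambda_0$, because $G$ permutes its basis.
For $j=1,2,3$, the square $\{\pm1\pm i\}\subset\Lambda_j$ contains at most one
symmetric orbit, unless its orbits are the two diagonals $\{\pm(1+i)\}$ and
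$\{\pm(1-i)\}$.
Let $n$ be the number of $j$ for which the orbits are the diagonals.
By Lemma \ref{lem:signed},
$$\dim H^1(G,\Lambda)\le3+n.$$

An element $g$ with $\kappa(g)=-1$ has $u_j=\pm1$ for some $j$, and it exchanges
the diagonals in that $\Lambda_j$. Hence $n\le2$.
If the diagonals in some $\Lambda_j$ are orbits $O$ and $O'$, then $G$ acts on
them through the nontrivial characters $\chi_O$ and $\chi_{O'}$.
These are distinct, since their product is the determinant on $\Lambda_j$,
which is $\kappa$.
So $\varphi$ has rank at least $2$ whenever $n\ge1$.
It follows that $\dim\ker\varphi\le3$ in all cases, and that
$\dim\ker\varphi\le2$ if $n=1$.

A quarter turn $g$ permutes cyclically the vertices of two of the three squares.
Then $n\le1$, and each of these two squares is a symmetric orbit $O$ with
$\chi_O(g)=-1$.
Thus $\varphi$ is nontrivial, and $\dim\ker\varphi\le2$ for $n=0$ as well.
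\end{proof}

\begin{lemm}
\label{lem:psi}
The image of $\psi$ is contained in $\{1,\eps\}$.
If it is nontrivial, then $G$ contains a quarter turn.
\end{lemm}

\begin{proof}
Take a class $\partial v\in H^1(G,M)$, with $v\in V$.
The character $\psi(\partial v)$ has the value $-1$ at $g$ exactly when the
coordinates of $m=gv-v\in M$ are odd.
If $\eps(g)=1$, then $m_0=0$ is even.
So $\psi(\partial v)$ is $1$ or $\eps$.

Suppose that $\psi(\partial v)=\eps\ne1$.
A group is not the union of two proper subgroups, so there are elements $g$ with
$$\eps(g)=\eta(g)=-1.$$
We show that every such $g$ is a quarter turn.
All coordinates of $m=gv-v$ are odd, and $u_1u_2u_3=\kappa(g)$ by
\eqref{eqn:prod}.

Assume first that $\kappa(g)=-1$, and put $u_0=1$.
For $0\le j\le3$ we have $m_j=u_j\bar v_j-v_j$, and hence $m_j=-u_j\bar m_j$.
If $u_j=\pm i$, then $m_j$ is an integer multiple of $1+i$ or $1-i$, which is
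impossible as $m_j$ is odd.
So either $u_j=1$ and $\re m_j=0$, or $u_j=-1$ and $m_j$ is an odd rational
integer.
Since $u_0u_1u_2u_3=-1$, the second alternative occurs an odd number of times.
Then $m_0+m_1+m_2+m_3$ has odd real part, contrary to
Proposition \ref{prop:pic}.

Therefore $\kappa(g)=1$.
Now $m_j=(u_j-1)v_j$ is nonzero for $j=1,2,3$, so no $u_j$ equals $1$.
As $u_1u_2u_3=1$, they are not all equal to $-1$.
So $g$ is a quarter turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We have $2\Z[i]^4\subset M\subset\Z[i]^4$, so multiplication by $2$ on
$H^1(G,M)$ factors through $H^1(G,\Z[i]^4)$.
The latter group is killed by $2$, by Lemma~\ref{lem:signed}.
Hence $H^1(G,M)$ is killed by $4$.

Lemmas \ref{lem:phi} and \ref{lem:psi} give $|\ker\varphi|\cdot|\im\psi|\le8$.
If $M^G=N^G$, then \eqref{eqn:order} shows that $|H^1(G,M)|\le8$.
Otherwise $G$ fixes a vector of $N+(1,1,1,1)$.
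Its coefficients in the basis of $\Lambda$ lie in $\frac12+\Z$ and so are
nonzero.
Hence no element of $G$ takes a basis vector to its negative.
Then $H^1(G,\Lambda)=0$ by Lemma \ref{lem:signed}, and \eqref{eqn:order} gives
$|H^1(G,M)|\le4$.
By \eqref{eqn:H1}, this proves the first assertion.

Finally, let $\Pic(S)\simeq\Z$. Then $V^G$ is the line $\Q\cdot(1,0,0,0)$.
For $v=(i,0,0,0)$, each $gv-v$ is $0$ or $(-2i,0,0,0)$, and so lies in $M$.
No vector $(t+i,0,0,0)$ with $t\in\Q$ lies in $M$, since $t+i\notin2\Z[i]$.
By \eqref{eqn:partial}, the class $\partial v\in H^1(G,M)$ is nonzero.
\end{proof}

\begin{rema}
Apart from the facts recalled in the introduction, the ground field entered only
through $\kappa\ne1$ and $\eta\ne1$.
So the theorem holds, with the same proof, for arbitrary nonzero coefficients in
any number field in which neither $-1$ nor $2$ is a square.
\end{rema}

\section{Examples}
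\label{sect:ex}
The map $\varphi$ can be read off from the coefficients.
By the proof of Proposition \ref{prop:gal}, the assignment
$\sqrt2\,s\delta\mapsto s\delta\,a_j^2a_{j+1}/a_{j+2}$ identifies the square in
$\Lambda_j$, as a $G$-set, with the set of roots of
$$f_j(T)=T^4+A_j^2A_{j+1}/A_{j+2}.$$
Symmetric orbits correspond to irreducible factors of the form $T^4+d$ or
$T^2-d$.
In either case the roots that correspond to basis vectors have product
$\pm\sqrt d$, so $\chi_O$ is the character by which $G$ acts on $\sqrt d$.
This gives the middle columns of Table~\ref{tab:ex}.
We now justify the last column.

\begin{table}[ht]
$$
\begin{array}{c|ccc|c|c}
(A,B,C)&f_1&f_2&f_3&|\ker\varphi|&\Br(S)/\Br(\Q)\\
\hline
(2,3,-6)&T^4-2&T^4-27&T^4+24&2&(1)\\
(1,2,3)&T^4+2/3&T^4+12&T^4+9/2&2&\Z/2\\
(1,1,3)&T^4+1/3&T^4+3&T^4+9&4&(\Z/2)^2\\
(1,1,1)&T^4+1&T^4+1&T^4+1&8&(\Z/2)^3\\
(1,3,-1)&T^4-3&(T^2-3)(T^2+3)&T^4+1/3&4&\Z/4\\
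(2,4,1)&T^4+16&T^4+8&T^4+1/2&4&(\Z/4)\oplus(\Z/2)
\end{array}
$$
\caption{The six groups; each $f_j$ is factored into irreducibles}
\label{tab:ex}
\end{table}

In every row, all orbits in the three squares are symmetric.
So invariant vectors have the form $(v_0,0,0,0)$, and $M^G=N^G$.
After the first row we also have $\eps\ne1$, so that $V^G=\Q\cdot(1,0,0,0)$ and
$\Lambda^G=N^G$.

\begin{exam}
In the first row $\eps=1$.
Hence $\psi$ is trivial, and $(1+i,0,0,0)$ lies in $\Lambda^G$ but not in $N$.
By \eqref{eqn:order}, $H^1(G,M)=0$.
\end{exam}

\begin{exam}
In each of the next four rows there is a $g$ with
$\eps(g)=\eta(g)=\kappa(g)=-1$.
By the proof of Lemma \ref{lem:psi}, $\psi$ is trivial.
So $H^1(G,M)$ has order $|\ker\varphi|$ and is a quotient of $H^1(G,N)$.
Its elements are the classes $\partial(p+\lambda)$, where $\lambda\in\Lambda$ and
$p=\sum p_O$ is a sum over a set of symmetric orbits with $\prod\chi_O=1$.
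Twice such a class vanishes if and only if $2p\in M+V^G$.
This means that $2p\in N$, or that the total size of the chosen orbits is
divisible by $4$.
The condition always holds when the $f_j$ are irreducible.
For $(1,3,-1)$ it fails for the factors $T^4-3$ and $T^2+3$, which therefore
give a class of order $4$.
\end{exam}

\begin{exam}
For $(2,4,1)$, take $(a_1,a_2,a_3)=(\sqrt[4]2,\sqrt2,1)$.
The group $G$ is generated by complex conjugation and by the automorphism
$\sqrt[4]2\mapsto i\sqrt[4]2$ fixing $i$.
They send $v\in V$ to $\bar v$ and to $(\bar v_0,-v_1,iv_2,iv_3)$.
For $v=\frac12(i,i,1+i,1+i)$, the corresponding vectors $gv-v$ are
$-(i,i,i,i)$ and $-(i,i,1,1)$, which lie in $M$ but not in $N$.
So $\psi(\partial v)\ne1$, and $H^1(G,M)$ has order $8$ by \eqref{eqn:order}.
As $2v_1$ is odd and $2v_2$ is even, we have $2v\notin M+V^G$.
Hence $\partial v$ has order $4$.
\end{exam}

\end{document}
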